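\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\DD{{\mathcal D}}
\def\KK{{\mathcal K}}
\def\EE{{\mathcal E}}
\def\PP{{\rm P}}
\def\GG{{\rm G}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}
\def\tsim{\overset{\scriptscriptstyle{\bf T}}{\sim}}
\def\tleq{\overset{\scriptscriptstyle{\bf T}}{\leqslant}}
\def\ms{\medskip}
\def\no{\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Metric Conditions for Toeplitz Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poltoratski showed that two inner functions are Toeplitz equivalent exactly when a certain outer function multiplies one model space onto the other, and asked for a metric description of this relation. We give one for arbitrary inner functions. It consists of three pointwise inequalities of Muckenhoupt type and a single Carleson-type condition. The pointwise inequalities suffice if the functions are comparable in the Toeplitz order, and two of them suffice if one function is one-component. An example shows that they do not suffice in general. For meromorphic inner functions we prove that the equivalence is detected by real zero sets, and we find all closed sets that can replace the real line.
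\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\no For $U\in L^\infty(\R)$ let $T_Uf=P_+(Uf)$ be the Toeplitz operator on the Hardy space $H^2$ in the upper half-plane $\C_+$, and let $N[U]$ be its kernel. If $I$ and $B$ are inner, then $N[\bar IB]\neq0$ means that $B$ divides a non-zero function from the model space $K_I$. Many completeness and uniqueness problems take this form. Poltoratski \cite{P} collected all such $B$ into the dominance set $\DD(I)$. Inclusion of these sets defines the Toeplitz order (TO), and their equality defines Toeplitz equivalence (TE); see also \cite[Lecture 13]{P2}.

\ms\no The main theorem on TE \cite[Theorems 3 and 4]{P} says that $\DD(I)=\DD(J)$ if and only if multiplication by
$$h=e^{\tilde\phi-i\phi},\qquad \phi=\tfrac12(\arg I-\arg J),$$
is an isomorphism of $K_I$ onto $K_J$. For meromorphic inner functions this means that two de Branges spaces coincide as sets. The theorem does not say how to recognize this from $I$ and $J$. Boundedness of $\tilde\phi$ is sufficient but not necessary, and an `if and only if' condition in terms of arguments or zeros is left as an open problem in \cite[Sections 6, 7 and 9]{P}.

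\ms\no Multipliers between model spaces were studied by Crofoot \cite{Cr}. In \cite{FHR,CP} the question is reduced to deciding whether $|h|^2$ and $|h|^{-2}$ are Carleson weights for $K_I$ and $K_J$. By the two-weight theorem for the Hilbert transform \cite{LSSU,La,LSSUW}, this amounts to two $A_2$ conditions and four testing conditions for singular integrals involving Clark measures. This combination is the closest earlier result that we know. For the Paley--Wiener space, conditions of Muckenhoupt type go back to the theory of exponential bases; see \cite{HNP} and \cite{LS}.

\ms\no The goal of this paper is to find out how much of TE can be read from pointwise inequalities. The answer is that exactly one condition of another kind is needed. Under three pointwise inequalities between Poisson integrals, one inclusion of dominance sets already forces equality. Hence TE is characterized by these inequalities together with a single bound for a Green potential (Theorem \ref{tmain}). If one of the functions is one-component, two pointwise inequalities are enough (Theorem \ref{tone}). For general functions the potential bound cannot be dropped (Theorem \ref{tex}). We also weaken the hypothesis of the main theorem of \cite{P} in the meromorphic case: it is enough to compare real zero sets, and this is optimal (Theorem \ref{treal}).

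\ms\no We do not use the two-weight theorem. Our use of Green's formula follows Treil \cite{Tr}, and the auxiliary functions in Section \ref{secG} are modeled on the Bellman functions of Nazarov, Treil and Volberg \cite{NTV}. The passage from one inclusion to the other borrows the idea of local $T(b)$ theorems \cite{Ch,AHMTT}. The measures in Section \ref{secEx} are a discrete variant of those in \cite{LSU}. That reproducing kernels alone do not detect Carleson measures for model spaces is due to Nazarov and Volberg \cite{NV}.

\section{Preliminaries}

\subsection{Model spaces and de Branges spaces}
The inner functions $I,J,\theta$ are always non-constant. We put $K_\theta=H^2\ominus\theta H^2$ and
$$\DD(\theta)=\{B\text{ inner}\ |\ K_\theta\cap BH^2\ne0\}.$$
We write $I\tleq J$ if $\DD(I)\subset\DD(J)$ and $I\tsim J$ if $\DD(I)=\DD(J)$. The function $\theta$ is one-component if $\{|\theta|<\e\}$ is connected for some $\e\in(0,1)$.

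\ms\no An Hermite--Biehler (HB) function is an entire function $E$ without real zeros such that $|E^\#|<|E|$ in $\C_+$, where $E^\#(z)=\overline{E(\bar z)}$. Then $\theta_E=E^\#/E$ is a meromorphic inner function (MIF), and $B(E)=EK_{\theta_E}$ is the de Branges space.

\ms\no Let $\mu=\sum\mu_s\delta_s$ be a discrete positive measure with $\sum\mu_s/(1+s^2)<\infty$. Let $A$ be a real entire function with simple zeros at the atoms and no other zeros, and put
$$B(z)=A(z)\sum\mu_s\Big(\frac1{s-z}-\frac s{1+s^2}\Big),\qquad E=B+iA.$$
Then $E$ is an HB function and
\begin{equation}\label{edb}
B(E)=\Big\{F=A\sum\frac{c_s\sqrt{\mu_s}}{s-z}\ \Big|\ c\in\ell^2\Big\},\qquad \|F\|^2=\pi\|c\|^2 .
\end{equation}
The space generated by any HB function has such a representation \cite{dB,Cl}.

\subsection{Poisson integrals and Green potentials}
We denote by $\PP f$ the Poisson integral of $f$. For $\varphi\geq0$ on $\C_+$ we put
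$$\GG\varphi(z)=\frac2\pi\iint_{\C_+}\log\Big|\frac{\zeta-\bar z}{\zeta-z}\Big|\,\varphi(\zeta)\,dA(\zeta),$$
so that $-L\GG\varphi=\varphi$ for $L=\partial\bar\partial$. By the Riesz decomposition, for smooth $V$,
\begin{equation}\label{eriesz}
V\geq0,\quad -LV\geq\varphi\geq0\quad\Longrightarrow\quad \GG\varphi\leq V.
\end{equation}
Equality holds if $-LV=\varphi$ and $V$ has no positive harmonic minorant.

\ms\no Dominance sets, norms of multipliers and all the conditions below are conformally invariant. In Sections \ref{secB}--\ref{secP} we therefore work in the unit disk, with normalized Lebesgue measure on the circle, and move any given point to the origin when convenient.

\subsection{Balanced pairs}
Let $H^2_\Pi=(z+i)H^2$. This class corresponds to $H^2$ in the disk.

\begin{definition}
A pair $I,J$ is balanced if $Ih=J\bar h$ a.e.\ on $\R$ for some $h$ such that $h,\,1/h\in H^2_\Pi$.
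\end{definition}

\no Such an $h$ is outer. It is unique up to a real factor, since a real-valued function from $H^1$ in the disk is constant. It equals $e^{\tilde\phi-i\phi}$, up to that factor, for a branch $\phi$ of $\frac12(\arg I-\arg J)$, so it is the function $h(I,J)$ of \cite{P}. We write $g=1/h$.

\section{Conditions for TE}

\no For a balanced pair consider the following inequalities. Each is required at all $z\in\C_+$, with a constant independent of $z$:
\begin{gather}
\PP\big[|h|^{2}|I-I(z)|^2\big](z)\leq C\,(1-|I(z)|^2),\tag{M1}\\
\PP\big[|h|^{-2}|J-J(z)|^2\big](z)\leq C\,(1-|J(z)|^2),\tag{M2}\\
C^{-1}\big(\PP|h|^2-|h|^2\big)\leq |h|^2\,\PP|h|^{-2}-1\leq C\big(\PP|h|^2-|h|^2\big).\tag{M3}
\end{gather}
This system is symmetric under $I\leftrightarrow J$, $h\leftrightarrow1/h$. Condition (M3) compares the two gaps between the arithmetic, geometric and harmonic means of $|h|^2=e^{2\tilde\phi}$. Our Carleson-type condition is
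\begin{equation}
\GG\big[(1-|I|^2)|\partial\gamma|^2\big]\leq C\,\PP|h|^2,\qquad
\gamma=\frac{\PP|h|^2-I\,\PP[\bar I|h|^2]}{1-|I|^2}.\tag{C}
\end{equation}

\begin{theorem}\label{tmain}
For any inner functions $I$ and $J$ the following are equivalent.

\no 1) $I\tsim J$.

\no 2) The pair is balanced and satisfies {\rm(M1)--(M3)} and {\rm(C)}.

\no 3) The pair is balanced, satisfies {\rm(M1)--(M3)}, and $I\tleq J$ or $J\tleq I$.

\no In this case multiplication by $h$ is an isomorphism $K_I\to K_J$. Its norm and the norm of its inverse are bounded in terms of the constants in 2) only.
\end{theorem}

\no The proof also shows that, for a balanced pair, $I\tleq J$ if and only if (M1) and (C) hold. For MIFs the theorem takes the following form.

\begin{corollary}\label{cdb}
Let $E_1,E_2$ be HB functions, $I=\theta_{E_1}$, $J=\theta_{E_2}$ and $h=E_1/E_2$. Then $B(E_1)=B(E_2)$ as sets if and only if $h^{\pm1}\in H^2_\Pi$ and {\rm(M1)--(M3)} and {\rm(C)} hold.
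\end{corollary}

\no The next statement applies, for instance, to $I=e^{iaz}$. Nothing is assumed about $J$.

\begin{theorem}\label{tone}
Let $I$ be one-component. Then $I\tsim J$ if and only if the pair is balanced and satisfies {\rm(M1)} and {\rm(M2)}.
\end{theorem}

\no Conditions (M1)--(M3) are particular cases of
\begin{equation}\label{eT}
\PP|hS|^2(z)\asymp\PP|S|^2(z)\quad\text{for }S\in\operatorname{span}\{1,I,g,Jg\}\text{ with }S(z)=0.
\end{equation}
Indeed, take $S=I-I(z)$, $S=g(J-J(z))$ and $S=1-h(z)g$. One might hope that \eqref{eT} characterizes TE for all inner functions. This is false.

\begin{theorem}\label{tex}
1) There is a balanced pair of MIFs which satisfies \eqref{eT}, uniformly in $z$ and $S$, and is not Toeplitz equivalent.

\no 2) There is a balanced pair of MIFs which satisfies {\rm(M1)}, {\rm(M2)} and $J\tleq I$, and is not Toeplitz equivalent.
\end{theorem}

\no Thus neither (C) nor (M3) can be removed from Theorem \ref{tmain}.

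\section{TO for balanced pairs}\label{secB}

\no In \cite{P} the details of the main theorem for non-meromorphic functions are left to the reader, so we prove the version that we need.

\ms\no In the disk $K_\theta=\{f\in H^2\,|\ \theta\bar z\bar f\in H^2\}$. For a balanced pair $J\bar z\,\overline{hf}=h\cdot I\bar z\bar f$. Since $H^1\cap L^2=H^2$, it follows that
\begin{equation}\label{emult}
f\in K_I,\quad hf\in L^2\quad\Longrightarrow\quad hf\in K_J .
\end{equation}

\begin{proposition}\label{pbal}
If $I\tsim J$, then the pair is balanced. For a balanced pair, $I\tleq J$ if and only if $hK_I\subset K_J$.
\end{proposition}

\begin{proof}
Let $I_a=(I-a)/(1-\bar aI)$ and $k=(1-\bar aI)^{-1}$, where $|a|<1$. Then $k^{\pm1}\in H^\infty$ and $Ik=I_a\bar k$, so $kK_I=K_{I_a}$. We may therefore assume that $I(0)=J(0)=0$.

Let $I\tsim J$. Since $I/z\in\DD(I)$, the kernel $N[\bar z\bar JI]$ is non-trivial. It is invariant under the conjugation $f\mapsto J\bar I\bar f$, so it contains $h\neq0$ with $Ih=J\bar h$. In the same way $Jg=I\bar g$ for some non-zero $g\in H^2$. The product $gh\in H^1$ is real on the circle, hence constant. The pair is balanced.

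Now let the pair be balanced. If $hK_I\subset K_J$, then clearly $I\tleq J$. Conversely, let $I\tleq J$, and let $\sigma$ be the Clark measure of $I$. By \cite{Cl},
$$Vp=(1-I)\int\frac{p(\zeta)\,d\sigma(\zeta)}{1-\bar\zeta z}$$
is a unitary map $L^2(\sigma)\to K_I$, and $V1=1$. If $p$ is Lipschitz in the closed disk, then $Vp$ is bounded, as one sees by subtracting $p(z)$ under the integral.

Let $\mathcal Q=\{p\in L^2(\sigma)\,|\ p\geq1\}$. For $p\in\mathcal Q$ put $c_p=\int p\,d\sigma$, and let $\theta_p$ be the inner function with $\theta_p(0)=0$ and Clark measure $p\sigma/c_p$. Then
$$f_p:=Vp=c_p\,\frac{1-I}{1-\theta_p},\qquad \bar f_p=\theta_p\bar If_p .$$
Hence $B_p=\theta_p/z\in\DD(I)\subset\DD(J)$. So $\mathcal Q$ is the union of the sets
$$\mathcal Q_n=\{p\in\mathcal Q\ |\ B_pF\in K_J\text{ for some }F\in H^2\text{ with }F(0)=1,\ \|F\|\leq n\}.$$
These sets are closed, by weak compactness and because $\theta_p(z)$ is continuous in $p$. By Baire's theorem some $\mathcal Q_n$ contains a non-empty, bounded, relatively open set $\mathcal U\subset\mathcal Q$.

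Let $p\in\mathcal U$ be Lipschitz, and let $F$ be as in the definition of $\mathcal Q_n$. The function $1/f_p$ is the Clark transform of $1/p$ for $\theta_p$, so it is bounded. Thus $q=F/(hf_p)$ and $\bar q=J\bar\theta_p\bar F/(hf_p)$ both belong to $H^1$, and $q$ is constant. Therefore $\|hf_p\|\leq n|h(0)|c_p$.

Lipschitz functions are dense in $\mathcal U$, so Fatou's lemma gives $hVp\in L^2$ for all $p\in\mathcal U$. If $p\in\mathcal U$ and $0\leq p_1\in L^2(\sigma)$, then $p+\e p_1\in\mathcal U$ for small $\e>0$. Hence $\mathcal U$ spans $L^2(\sigma)$. It remains to apply \eqref{emult}.
\end{proof}

\section{Estimates for Green potentials}\label{secG}

\no Write $|\nabla q|^2=|\partial q|^2+|\bar\partial q|^2$. If $s>0$ and $Z$ are smooth and $q=Z/s$, then direct differentiation gives
\begin{equation}\label{eL}
L\frac{|Z|^2}s=s|\nabla q|^2+2\operatorname{Re}(\bar q\,LZ)-|q|^2Ls .
\end{equation}
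Fix an inner function $\theta$ and put $u=1-|\theta|^2$, so that $Lu=-|\theta'|^2$. For $f\in L^1$ define
$$f^*=\theta\bar f,\qquad \Gamma f=\frac{\PP f-\theta\,\PP[\bar\theta f]}u,\qquad \EE f=\GG\big[u|\partial\Gamma f|^2\big].$$
Let $K^0_\theta=K_\theta\cap zH^2$. Its orthogonal complement in $L^2$ is $\overline{H^2}+\theta H^2$. Note that $\partial\Gamma$ annihilates this complement: $\Gamma f=f$ for $f\in\overline{H^2}$, and $\Gamma f=0$ for $f\in\theta H^2$.

\subsection{A Littlewood--Paley identity}

\begin{lemma}\label{lLP}
If $f\in L^2$ and $F$ is its orthogonal projection onto $K^0_\theta$, then $\|F\|^2=\EE f(0)+\EE f^*(0)$.
\end{lemma}

\begin{proof}
Both $K^0_\theta$ and its complement are invariant under $*$, so we may assume that $f=F$. Put
$$Y=\overline{F^*}-\bar\theta F,\qquad b=Y/u,\qquad V=\PP|F|^2-|F|^2-|Y|^2/u.$$
Then $V(z)$ is the minimum of $\PP|F-c_1-c_2\theta|^2(z)$ over constants $c_1,c_2$. Hence $0\leq V\leq\PP|F|^2-|F|^2$, and $V$ has no positive harmonic minorant. Also $V(0)=\|F\|^2$.

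We have $\Gamma F=F-\theta b$, $\Gamma F^*=\bar b$ and $u\,\partial b=-\bar\theta(F'-b\theta')$. Therefore $u\,\partial\Gamma F=F'-b\theta'$. Since $LY=-\overline{\theta'}F'$, formula \eqref{eL} gives
$$-LV=|F'-b\theta'|^2+u|\partial b|^2+u|\bar\partial b|^2=u|\partial\Gamma F|^2+u|\partial\Gamma F^*|^2 .$$
Now use the case of equality in \eqref{eriesz}.
\end{proof}

\subsection{Weighted averages}
Let $w\in L^1$ be positive a.e., and put $t=\PP w$ and $\gamma=\Gamma w$. In the rest of this section we assume that
\begin{equation}\label{eA}
\PP\big[w|\theta-\theta(z)|^2\big](z)\leq A^2u(z)\quad\text{for all }z.
\end{equation}
Since $|\theta-\theta(z)|=|1-\overline{\theta(z)}\theta|$ on the circle, this says that normalized reproducing kernels of $K_\theta$ have norm at most $A$ in $L^2(w)$.

\begin{lemma}\label{lmain}
For $v\in L^2(w)$ and $r=\PP[wv]/t$,
$$\GG\big[u\,|\partial\Gamma(wv)-r\,\partial\gamma|^2\big]\leq16A^2\,\PP[w|v|^2].$$
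\end{lemma}

\begin{proof}
Put $\beta=\PP[w\bar\theta]/t$ and
$$X=\PP[w|v|^2]-t|r|^2,\qquad\Omega=t(1-|\beta|^2),\qquad Z=\PP[w\bar\theta v]-t\beta r .$$
At a point $z$ these are the integrals of $|v-r(z)|^2$, $|\bar\theta-\beta(z)|^2$ and $(v-r(z))(\bar\theta-\beta(z))$ against $w$ times harmonic measure. Also $u(z)\gamma(z)=\PP[w(1-\theta(z)\bar\theta)](z)$. By \eqref{eA} and the Cauchy--Schwarz inequality,
$$\Omega\leq A^2u,\qquad|Z|^2\leq A^2uX,\qquad u|\gamma|^2\leq A^2t .$$
Formula \eqref{eL} and its polarization give
$$-LX=t|\nabla r|^2,\qquad-L\Omega=t|\nabla\beta|^2,\qquad|LZ|\leq t|\nabla\beta||\nabla r| .$$
With $q=Z/u$ we have $\Gamma(wv)=r\gamma-\theta q$, so
$$\partial\Gamma(wv)-r\,\partial\gamma=\gamma\,\partial r-\partial(\theta q).$$
By \eqref{eriesz}, $\GG[u|\gamma\,\partial r|^2]\leq A^2X$. It remains to show that $\GG[u|\partial(\theta q)|^2]\leq9A^2X$.

Since $|\theta|^2+u=1$, we have $u|\partial(\theta q)|^2\leq u|\partial q|^2+|\theta'|^2|q|^2$. Let $s=u+\Omega/A^2$, so that $u\leq s\leq2u$. Put $x=|Z/s|\sqrt t\,|\nabla\beta|$ and $y=\sqrt t\,|\nabla r|$. By \eqref{eL},
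$$L\frac{|Z|^2}u\geq u|\partial(\theta q)|^2-4xy,\qquad L\frac{|Z|^2}s\geq\frac{x^2}{A^2}-2xy .$$
The function $V=9A^2X-|Z|^2/u-|Z|^2/s$ therefore satisfies $0\leq V\leq9A^2X$ and
$$-LV\geq u|\partial(\theta q)|^2+(x/A-3Ay)^2 .$$
Another application of \eqref{eriesz} finishes the proof.
\end{proof}

\subsection{Weak testing}
The equivalence of 1) and 2) below is a conformally invariant relative of the criterion in \cite{LSSUW}. The point of 3) is that the constant function in 2) may be replaced by any function positively correlated with it.

\begin{lemma}\label{lemb}
Under \eqref{eA} the following are equivalent. The constants control one another, given $A$.

\no 1) $\|F\|_{L^2(w)}\leq N\|F\|$ for all $F\in K_\theta$.

\no 2) $\EE w\leq B^2t$ in the disk.

\no 3) For every $z$ there is $v\in L^2(w)$ such that, at the point $z$,
$$\PP[wv]=t,\qquad\PP[w|v|^2]\leq Ct,\qquad\EE(wv)\leq Ct .$$
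\end{lemma}

\begin{proof}
Put $\lambda=u|\partial\gamma|^2$, so that $\EE w=\GG\lambda$.

1)$\Rightarrow$2). It is enough to consider $z=0$. Let $w_n=\min(w,n)$. For $F\in K^0_\theta$ we have $|\int Fw_n|\leq N\|F\|\,t(0)^{1/2}$. By Lemma \ref{lLP}, $\EE w_n(0)\leq N^2t(0)$. Now use Fatou's lemma.

2)$\Rightarrow$1). Let $R=B^{-2}\GG\lambda\leq t$, and let $v$ and $r$ be as in Lemma \ref{lmain}. The function $V=\PP[w|v|^2]-|tr|^2/(t+R)$ is non-negative, and $-LV\geq|r|^2\lambda/(4B^2)$ by \eqref{eL}. Together with Lemma \ref{lmain} this gives
$$\EE(wv)(0)\leq(2B+4A)^2\|v\|^2_{L^2(w)}.$$
The same holds for $v^*$, and $(wv)^*=wv^*$. If in addition $wv\in L^2$, Lemma \ref{lLP} yields
$$\Big|\int F\bar vw\Big|\leq\sqrt2\,(2B+4A)\|F\|\,\|v\|_{L^2(w)},\qquad F\in K^0_\theta .$$
Such $v$ are dense in $L^2(w)$, and they include the restrictions of $F$ to the sets $\{w\leq n\}$. So 1) holds on $K^0_\theta$. The space $K_\theta\ominus K^0_\theta$ is spanned by the reproducing kernel at $0$, which is covered by \eqref{eA}.

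2)$\Rightarrow$3). Take $v=1$.

3)$\Rightarrow$2). Necessarily $C\geq1$. Let $\lambda_\rho$ be the restriction of $\lambda$ to $\{|\zeta|\leq\rho\}$, $\rho<1$. By the maximum principle $M=\sup\GG\lambda_\rho/t$ is finite. Fix $z$, take $v$ from 3), and let $r=\PP[wv]/t$. By Lemma \ref{lmain},
$$\GG[|r|^2\lambda](z)\leq C_1t(z),\qquad C_1=(1+4A)^2C .$$
Let $W=\{|\zeta|\leq\rho,\ |r(\zeta)|\leq1/2\}$, $\e=1/(2C)$ and $H=\PP[w|1-\e v|^2]$. On $W$ we have $H\geq t|1-\e r|^2\geq(1-\e)t$. Hence $\GG[\lambda1_W]\leq MH/(1-\e)$ on $W$. By the maximum principle this inequality holds in the whole disk. On the other hand,
$$H(z)\leq(1-2\e+C\e^2)t(z)\leq(1-\e)(1-\e/2)\,t(z).$$
Splitting $\lambda_\rho$ into its parts on $W$ and off $W$, we obtain
$$\GG\lambda_\rho(z)\leq(1-\e/2)Mt(z)+4C_1t(z).$$
As $z$ is arbitrary, $M\leq8C_1/\e$. Let $\rho\to1$.
\end{proof}

\section{From one inclusion to equivalence}\label{secP}

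\no Throughout this section the pair $I,J$ is balanced. Let $\KK_I=H^2\cap I\overline{H^2}$. This space contains $1$, $I$, $g$ and $Jg$, because $Jg=I\bar g$. The operator
$$R_zS=\frac{S-S(z)}{\zeta-z}$$
maps $\KK_I$ into $K_I$.

\subsection{Arbitrary inner functions}

\begin{lemma}\label{linv}
Suppose that multiplication by $h$ maps $K_I$ into $K_J$ with norm $N$, that {\rm(M2)} holds, and that for all $z$
\begin{equation}\label{eweak}
\PP|g-g(z)|^2(z)\leq C\Big(\PP\big[|h|^2|g-g(z)|^2\big](z)+|g(z)|^2\Big).
\end{equation}
Then multiplication by $g$ maps $K_J$ into $K_I$, with norm bounded in terms of $N$ and the other two constants.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemb} with $\theta=J$ and $w=|g|^2$. Then \eqref{eA} is (M2). By conformal invariance it suffices to verify 3) at $z=0$.

Let $F_0=g-g(0)\in zK_I$ and $\tau=\|hF_0\|^2+|g(0)|^2$. By \eqref{eweak}, $t(0)=\|g\|^2\leq(C+1)\tau$. Define $b\in zK_I$ by
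$$\langle b,F\rangle=\langle hF_0,hF\rangle\quad\text{for all }F\in zK_I.$$
Then $\|b\|\leq N\|hF_0\|$. Put $f=\bar g\,(b+g(0))$ and $v=f/w$. We have
$$\int wv=\langle b,F_0\rangle+|g(0)|^2=\tau,\qquad\int w|v|^2=\|b\|^2+|g(0)|^2\leq(1+N^2)\tau .$$

The value of $\partial\Gamma f$ at a given point equals $\int f\bar\psi$, where $\psi\in L^\infty$ does not depend on $f$. Since $\partial\Gamma$ annihilates $\overline{H^2}+JH^2$, we have $\psi\in K^0_J\subset zK_J$. By \eqref{emult} with $I$ and $J$ interchanged, $g\psi\in zK_I$. Therefore
$$\int f\bar\psi=\langle b,g\psi\rangle=\langle hF_0,\psi\rangle .$$
Thus $\partial\Gamma f=\partial\Gamma(hF_0)$, and Lemma \ref{lLP} gives $\EE(wv)(0)\leq\|hF_0\|^2\leq\tau$. The function $t(0)v/\tau$ satisfies 3) with the constant $(C+1)(1+N^2)$. Hence $gK_J\subset L^2$, and \eqref{emult} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
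Let $I\tsim J$. By Proposition \ref{pbal} the pair is balanced and $hK_I=K_J$. By the closed graph theorem $\|hF\|\asymp\|F\|$ on $K_I$. Applying this to $F=R_zS$ we get \eqref{eT}, and hence (M1)--(M3). For $\theta=I$ and $w=|h|^2$, condition \eqref{eA} is (M1) and condition 2) of Lemma \ref{lemb} is (C). That lemma now gives (C). So 1) implies 2).

If 2) holds, then $hK_I\subset K_J$ by Lemma \ref{lemb} and \eqref{emult}. Hence $I\tleq J$, and 3) holds.

If 3) holds, we may assume by symmetry that $I\tleq J$. Then $hK_I\subset K_J$ by Proposition \ref{pbal}. Multiplying the right inequality in (M3) by $|g(z)|^2$, we get \eqref{eweak}, even without the last term. By Lemma \ref{linv}, $gK_J\subset K_I$, so $I\tsim J$. The norm bounds follow from Lemmas \ref{lemb} and \ref{linv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cdb}]
We have $Ih=J\bar h$ on $\R$, and the two spaces coincide if and only if $hK_I=K_J$. In that case $h^{\pm1}\in H^2_\Pi$, as one sees by multiplying a reproducing kernel. Now apply Proposition \ref{pbal} and Theorem \ref{tmain}.
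\end{proof}

\subsection{One-component functions}
Let $k^\theta_z$ be the reproducing kernel of $K_\theta$, and let
$$\kappa_\theta(z)=\|k^\theta_z\|^2=\frac{1-|\theta(z)|^2}{1-|z|^2}.$$
We use two known facts about a one-component function $I$. By Cohn's theorem \cite{Co}, $K_I\subset L^2(w)$ whenever $(1-|I|^2)\PP w$ is bounded. By Aleksandrov's theorem \cite{Al}, $\|k^I_z\|_\infty\leq C_0\kappa_I(z)$ for all $z$.

\begin{proof}[Proof of Theorem \ref{tone}]
Necessity is contained in Theorem \ref{tmain}. Assume (M1) and (M2). Since $|I-I(z)|\geq1-|I(z)|$ on the circle, the function $(1-|I|^2)\PP|h|^2$ is bounded. Likewise $(1-|J|^2)\PP|g|^2$ is bounded. Cohn's theorem gives $hK_I\subset K_J$. Evaluating $hk^I_z\in K_J$ and $gk^J_z\in K_I$ at $z$, we also get
\begin{equation}\label{ediag}
|h|^2\kappa_I\asymp\kappa_J .
\end{equation}
By Lemma \ref{linv} it remains to prove \eqref{eweak}.

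Fix $z$ and let $d=1/\kappa_I(z)$. Then $1-|z|^2\leq d\lesssim1$, where the constants may depend on $I$. On $K_I$ the operator $R_z$ is the backward shift composed with the Toeplitz operator with symbol $\overline{k^I_z}$. By Aleksandrov's theorem its norm there is at most $C_0/d$.

Let $z'$ be the point of the segment $[0,z]$ with $|z-z'|=\min(d,|z|)$. Then $1-|z'|^2\gtrsim d$. The identity $R_z=R_{z'}+(z-z')R_zR_{z'}$ shows that
$$\|R_zS\|\leq(1+C_0)\|R_{z'}S\|,\qquad S\in\KK_I .$$
For $S=I$ this gives $\kappa_I(z')\gtrsim1/d$. Therefore $\kappa_I(z')\asymp1/d$ and $1-|I(z')|^2\gtrsim1$. For $S=g$ it gives, in view of \eqref{ediag},
$$\|R_zg\|^2\lesssim\frac{\PP|g|^2(z')}{d}\lesssim\frac1{d\,(1-|J(z')|^2)}\lesssim\frac{|g(z')|^2}d .$$
Since $hR_zg\in K_J$, we also have
$$|g(z')-g(z)|\leq d\,|R_zg(z')|\leq d\,|g(z')|\,\kappa_J(z')^{1/2}\|hR_zg\|\lesssim d^{1/2}\|hR_zg\| .$$
Hence $\|R_zg\|^2\lesssim\|hR_zg\|^2+|g(z)|^2/d$. Multiplying by $1-|z|^2\leq d$ we obtain \eqref{eweak}.
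\end{proof}

\no For MIFs in $\C_+$ the boundary form of \eqref{ediag} is $|h|^2|I'|\asymp|J'|$ on $\R$. This is the necessary condition found in \cite[Section 6]{P}. Its derivation above used only (M1) and (M2).

\section{TE versus pointwise conditions}\label{secEx}

\no We return to the half-plane and prove Theorem \ref{tex}.

\subsection{Two discrete measures}
Let $\mathcal C$ be the set of non-negative integers whose ternary digits are $0$ or $2$, and let $\alpha=\log_32$. For $k\geq2$ and $a\in3^k\mathcal C$ we call $[a,a+3^k)$ a block of generation $k$. It contains $2^k$ points of $\mathcal C$, none of them in its middle third. In each block mark the two points $a+4\cdot3^{k-2}$ and $a+5\cdot3^{k-2}$, and give each the mass $(9/2)^k$. Let $X$ be the set of marked points, and let $\sigma_x$ be the mass of $x\in X$.

\ms\no Put $\delta(x)=\dist(x,\mathcal C)\geq1$. Then $\sigma_x\asymp\delta(x)^{2-\alpha}$, and $|x-x'|\geq\delta(x)/9$ for distinct $x,x'\in X$. Counting blocks we get, for $y\in\mathcal C$ and $R\geq1$,
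\begin{equation}\label{ecount}
\#\big(\mathcal C\cap[y-R,y+R]\big)\lesssim R^\alpha,\qquad\sum_{|x-y|\leq R}\sigma_x\lesssim R^{2-\alpha}.
\end{equation}
In particular $\sum\sigma_x/(1+x^2)<\infty$. Choose $\e_y>0$ for $y\in\mathcal C$ with $\sum\e_y\leq1/10$, and put $y'=y+\e_y$. For $c\in\ell^2(X)$ let
$$(Tc)_y=\sum_{x\in X}\frac{c_x\sqrt{\sigma_x}}{x-y'},\qquad y\in\mathcal C .$$

\begin{lemma}\label{lcantor}
The operator $T$ is not bounded from $\ell^2(X)$ to $\ell^2(\mathcal C)$. However, for all $z\in\C_+$,
\begin{equation}\label{eF}
\sum_{y\in\mathcal C}\Big(\sum_{x\in X}\frac{\sigma_x}{|x-z||x-y|}\Big)^2\lesssim\sum_{x\in X}\frac{\sigma_x}{|x-z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(x)=\sum_{y\in\mathcal C,\,y<3^n}(x-y')^{-1}$. Let $x_1<x_2$ be the marked points of a block of generation $k$ contained in $[0,3^n)$. All terms of $\psi(x_1)-\psi(x_2)$ are positive, and the terms coming from this block add up to at least $\frac19(2/3)^k$. So $\sigma_x\psi(x)^2\geq2^k/324$ at one of the two points. There are $2^{n-k}$ such blocks, whence $\sum\sigma_x\psi(x)^2\geq(n-1)2^n/324$. Since $\psi$ has $2^n$ terms, the transpose of $T$ is unbounded.

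To prove \eqref{eF}, let $x_0\in X$ and $y_0\in\mathcal C$ be points nearest to $z$, and put $\rho=1+|z-y_0|$. The contribution of $x_0$ is admissible, because $\sum_y|x_0-y|^{-2}\lesssim\delta(x_0)^{\alpha-2}\asymp1/\sigma_{x_0}$. For $x\neq x_0$ we have $|x-z|\geq\delta(x)/18$, and hence $|x-z|\gtrsim\rho+|x-y_0|$.

Let $D=\rho+|y-y_0|$. Split the sum over $x\neq x_0$ into three parts: $|x-y|\leq D/2$, $|x-y_0|>2D$, and the rest. By \eqref{ecount} each part is $O(D^{-\alpha})$, and $\sum_yD^{-2\alpha}\lesssim\rho^{-\alpha}$. Finally, the right side of \eqref{eF} is $\gtrsim\rho^{-\alpha}$. To see this, take a marked point of a block of length $\asymp\rho$ containing $y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{tex}}
1) Put
$$U(z)=\prod_{y\in\mathcal C}\Big(1-\frac{\e_y}{z-y}\Big),$$
$$\mu_1=\sum_X\sigma_x\delta_x+\sum_{\mathcal C}\e_y^2\delta_y,\qquad\mu_2=\sum_X\frac{\sigma_x}{U(x)}\delta_x+\sum_{\mathcal C}\e_y^2\delta_{y'}.$$
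Any subproduct of $U$ whose poles are at distance at least $1/4$ from $z$ has modulus $\asymp1$ at $z$. Also $U>0$ on $X$. Construct $E_j=B_j+iA_j$ from $\mu_j$ as in \eqref{edb}, choosing $A_2=UA_1$. Let $I=\theta_{E_1}$, $J=\theta_{E_2}$ and $h=E_1/E_2$. By the choice of the masses,
\begin{equation}\label{eAB}
A_1(x)=A_2(x)=0,\qquad B_1(x)=B_2(x)=-A_1'(x)\sigma_x\qquad(x\in X).
\end{equation}

For an entire function $F$ and an atom $s$ of $\mu_j$ put $c^j_s=-F(s)/(A_j'(s)\sqrt{\mu_j(\{s\})})$. These are the coordinates in \eqref{edb} when $F\in B(E_j)$. We always have $c^2_x=c^1_x/\sqrt{U(x)}$ on $X$. Let $U_y$ be $U$ without the factor corresponding to $y$. Then
$$c^2_{y'}=-\frac{(F/A_1)(y')}{U_y(y')},\qquad c^1_y=U_y(y)\,(F/A_2)(y).$$
If $F\in B(E_1)$, then \eqref{edb} gives
\begin{equation}\label{ecoord}
(F/A_1)(y')=(Tc^1)_y-c^1_y+e_y,\qquad\|e\|_{\ell^2}\lesssim\sum_{v\in\mathcal C}\e_v|c^1_v|\lesssim\|c^1\|,
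\end{equation}
where $T$ acts on the restriction of $c^1$ to $X$. The same computation applies to $(F/A_2)(y)$ when $F\in B(E_2)$. In both cases we obtain
\begin{equation}\label{ecomp}
\|c^{3-j}\|\lesssim\|c^j\|+\Big\|\sum_{x\in X}\frac{|c^j_x|\sqrt{\sigma_x}}{|x-y|}\Big\|_{\ell^2(\mathcal C)},\qquad F\in B(E_j).
\end{equation}

If $F\in B(E_j)$ and $c^{3-j}\in\ell^2$, then $F\in B(E_{3-j})$. Indeed, the difference between $F/A_{3-j}$ and the corresponding series in \eqref{edb} is entire. It is $O(n)$ on the circles $|z|=n+1/2$ and tends to $0$ along the imaginary axis, so it vanishes.

Now let $F(\zeta)=S(\zeta)/(\zeta-z)$, where $S\in\operatorname{span}\{A_1,B_1,A_2,B_2\}$ and $S(z)=0$. By \eqref{eAB}, the restriction of $c^1$ to $X$ is a constant multiple of $\sqrt{\sigma_x}/(x-z)$. By \eqref{eF} and \eqref{ecomp}, if $F$ belongs to one of the two spaces, then it belongs to the other, and its two norms are uniformly comparable.

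This applies first to the reproducing kernels of both spaces. It follows that $h^{\pm1}\in H^2_\Pi$, so the pair is balanced. As noted at the beginning of Section \ref{secP}, all the functions $F$ above then belong to $B(E_1)$. This proves \eqref{eT}.

If $I\tsim J$, then $B(E_1)=B(E_2)$ with equivalent norms, by Proposition \ref{pbal}. Then $T$ is bounded by \eqref{ecoord}, contrary to Lemma \ref{lcantor}.

\ms\no 2) Construct $E=B+iA$ from $\sum\sigma_x\delta_x$. Let $\mathcal H$ be the space of those $F\in B(E)$ for which
$$\|F\|^2_{\mathcal H}=\|F\|_E^2+\sum_{y\in\mathcal C}|F(y')/A(y')|^2<\infty .$$
By \eqref{eF}, $\mathcal H$ contains the reproducing kernels of $B(E)$, with uniformly comparable norms. In particular its elements have no common zeros. It satisfies the axioms of de Branges \cite[Theorem 23]{dB}, so $\mathcal H=B(\tilde E)$ isometrically for an HB function $\tilde E$.

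For $I=\theta_E$, $J=\theta_{\tilde E}$ and $h=E/\tilde E$, the kernel estimate gives $h\in H^2_\Pi$ and (M1). The contractive inclusion $\mathcal H\subset B(E)$ gives $1/h\in H^2_\Pi$, (M2) and $J\tleq I$. Since $T$ is unbounded, $\mathcal H\neq B(E)$. By Proposition \ref{pbal}, the functions are not equivalent. \qed

\section{TE and real zero sets}

\no We call $\Lambda\subset\C$ a zero set of $B(E)$ if some non-zero function from $B(E)$ vanishes on $\Lambda$. It is shown in \cite[Section 7]{P} that the collection of all complex zero sets determines the Toeplitz class of $\theta_E$. Much less information is needed.

\begin{theorem}\label{treal}
For a closed set $\Sigma\subset\C$ the following are equivalent.

\no 1) Whenever $B(E_1)$ and $B(E_2)$ have the same zero sets contained in $\Sigma$, we have $\theta_{E_1}\tsim\theta_{E_2}$.

\no 2) The set $\R\setminus\Sigma$ is bounded.
\end{theorem}

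\begin{proof}
We use Krein's theorem: an entire function of bounded type in both half-planes has exponential type, equal to the larger of its two mean types.

2)$\Rightarrow$1). A zero of a function from $B(E)$ can be moved to any other point without leaving the space. So the two spaces have the same real zero sets.

Represent $B(E_1)$ as in \eqref{edb}, and let $F_c$ correspond to a sequence $c$ with positive terms. Then $F_c/A$ has positive imaginary part in $\C_+$. Hence the zeros of $F_c$ form a set $\Lambda_c\subset\R$ and are simple, and $|(F_c/A)(iy)|\gtrsim1/|y|$ for large $|y|$. If $F\in B(E_1)$ vanishes on $\Lambda_c$, then $F/F_c$ is entire, of bounded type in both half-planes, and $o(|y|)$ on the imaginary axis. So it has exponential type zero and is constant. Thus $\Lambda_c$ is maximal among the real zero sets of $B(E_1)$, and therefore among those of $B(E_2)$.

It follows that the functions from $B(E_2)$ vanishing on $\Lambda_c$ are the constant multiples of one real entire function. This function has no extra zeros, since such a zero could be moved to a new real point. So it equals $\Phi_cF_c$ with $\Phi_c$ real, entire and zero-free. A ratio $\Phi_c/\Phi_{c'}$ is real, zero-free and of bounded type, hence constant. Positive sequences span $\ell^2$, so $\Phi B(E_1)\subset B(E_2)$ for a single $\Phi\neq0$. This gives $\theta_{E_1}\tleq\theta_{E_2}$. The opposite relation follows by symmetry.

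1)$\Rightarrow$2). Suppose that there are distinct $s_n\in\R\setminus\Sigma$ with $|s_n|\to\infty$. Let $r_n=\min(1,\dist(s_n,\Sigma))$, and choose $\mu_n>0$ with $\sum\sqrt{\mu_n}\,e^{|s_n|}/r_n<\infty$. Consider the space \eqref{edb} for $\sum\mu_n\delta_{s_n}$.

For $c\neq0$ put $a_n=c_n\sqrt{\mu_n}$. Since $\sum|a_n|e^{|s_n|}<\infty$, there is a first non-zero moment $M=\sum a_ns_n^k$. Then
$$z^{k+1}\sum\frac{a_n}{s_n-z}=-M+\sum\frac{a_ns_n^{k+1}}{s_n-z}\longrightarrow-M\qquad(z\to\infty,\ z\in\Sigma).$$
So the zero sets contained in $\Sigma$ are exactly the finite sets. The same is true for the masses $\mu_n/n$. The two MIFs have the same spectrum and non-comparable Clark masses, and such functions are not Toeplitz equivalent \cite[Lemma 2]{P}.
\end{proof}

\section{Concluding remarks and further questions}

\no The problem of metric conditions was posed in \cite{P} for both TE and TO. Theorem \ref{tmain} answers it for TE. For TO we obtain a criterion only for balanced pairs. The remaining case contains the general problem of injectivity of $T_{\bar IJ}$, and we have no answer there.

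\ms\no It would be interesting to describe all $I$ whose Toeplitz class is determined by (M1)--(M3). By Theorem \ref{tmain} this is so whenever reproducing kernels detect Carleson weights for $K_I$, and by Theorem \ref{tex} it is not always so. Our proofs also depend on the Hilbert space structure, and we do not know the corresponding criterion for dominance sets defined through Toeplitz kernels in $H^p$, $p\neq2$.

\begin{thebibliography}{99}

\bibitem{Al} {\sc Aleksandrov, A. B.} {\it On embedding theorems for coinvariant subspaces of the shift operator. II,} J. Math. Sci. 110 (2002), 2907--2929.

\bibitem{AHMTT} {\sc Auscher, P., Hofmann, S., Muscalu, C., Tao, T., Thiele, C.} {\it Carleson measures, trees, extrapolation, and $T(b)$ theorems,} Publ. Mat. 46 (2002), 257--325.

\bibitem{dB} {\sc de Branges, L.} {\it Hilbert spaces of entire functions,} Prentice-Hall, 1968.

\bibitem{CP} {\sc C\^amara, M. C., Partington, J. R.} {\it Multipliers and equivalences between Toeplitz kernels,} J. Math. Anal. Appl. 465 (2018), 557--570.

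\bibitem{Ch} {\sc Christ, M.} {\it A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral,} Colloq. Math. 60/61 (1990), 601--628.

\bibitem{Cl} {\sc Clark, D.} {\it One dimensional perturbations of restricted shifts,} J. Anal. Math. 25 (1972), 169--191.

\bibitem{Co} {\sc Cohn, B.} {\it Carleson measures for functions orthogonal to invariant subspaces,} Pacific J. Math. 103 (1982), 347--364.

\bibitem{Cr} {\sc Crofoot, R. B.} {\it Multipliers between invariant subspaces of the backward shift,} Pacific J. Math. 166 (1994), 225--246.

\bibitem{FHR} {\sc Fricain, E., Hartmann, A., Ross, W. T.} {\it Multipliers between model spaces,} Studia Math. 240 (2018), 177--191.

\bibitem{HNP} {\sc Hruschev, S., Nikolskii, N., Pavlov, B.} {\it Unconditional bases of exponentials and of reproducing kernels,} Lecture Notes in Math. 864 (1981), 214--335.

\bibitem{La} {\sc Lacey, M.} {\it Two-weight inequality for the Hilbert transform: a real variable characterization, II,} Duke Math. J. 163 (2014), 2821--2840.

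\bibitem{LSSU} {\sc Lacey, M., Sawyer, E., Shen, C.-Y., Uriarte-Tuero, I.} {\it Two-weight inequality for the Hilbert transform: a real variable characterization, I,} Duke Math. J. 163 (2014), 2795--2820.

\bibitem{LSSUW} {\sc Lacey, M., Sawyer, E., Shen, C.-Y., Uriarte-Tuero, I., Wick, B.} {\it Two weight inequalities for the Cauchy transform from $\R$ to $\C_+$,} arXiv:1310.4820.

\bibitem{LSU} {\sc Lacey, M., Sawyer, E., Uriarte-Tuero, I.} {\it A two weight inequality for the Hilbert transform assuming an energy hypothesis,} J. Funct. Anal. 263 (2012), 305--363.

\bibitem{LS} {\sc Lyubarskii, Yu., Seip, K.} {\it Weighted Paley--Wiener spaces,} J. Amer. Math. Soc. 15 (2002), 979--1006.

\bibitem{NTV} {\sc Nazarov, F., Treil, S., Volberg, A.} {\it The Bellman functions and two-weight inequalities for Haar multipliers,} J. Amer. Math. Soc. 12 (1999), 909--928.

\bibitem{NV} {\sc Nazarov, F., Volberg, A.} {\it The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$,} J. Anal. Math. 87 (2002), 385--414.

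\bibitem{P} {\sc Poltoratski, A.} {\it Toeplitz order,} J. Funct. Anal. 275 (2018), 660--697; arXiv:1706.08002.

\bibitem{P2} {\sc Poltoratski, A.} {\it Complex analysis in completeness, spectral and scattering problems,} arXiv:2608.28801.

\bibitem{Tr} {\sc Treil, S.} {\it A remark on the reproducing kernel thesis for Hankel operators,} arXiv:1201.0063.

\end{thebibliography}
\end{document}
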